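\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ul}[1]{\left[\!\left[#1\right]\!\right]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlinear Klein--Gordon fields outside a black hole]
{A dynamical no-hair theorem for the nonlinear Klein--Gordon equation in the exterior of a static black hole}
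\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider massive self-interacting scalar fields, $\Box\phi=\nabla V(\phi)$, outside a Schwarzschild or subextremal Reissner--Nordstr\"om black hole. The potential is nonnegative and analytic, has bounded Hessian and no cubic term, and may be attractive. The sine-Gordon potential is allowed, and so are potentials that carry solitons in Minkowski space. We prove that every finite-energy solution tends weakly to zero along a sequence of times. In particular there is no nonzero solution with precompact orbit, and hence no breather and no soliton on a periodic orbit. No symmetry, smallness or rate of spatial decay is assumed.

The proof is a compactness/rigidity argument. Massive fields are stably trapped, so no global Morawetz inequality is available. Instead we show that a minimal counterexample is static inside the photon sphere, that its kinetic energy decays at a polynomial rate in space, and that it is analytic in time. Unique continuation then carries the first property across the region of stable trapping.
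\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the nonlinear Klein--Gordon equation
\begin{equation}\label{NLKG}
\Box\phi=\nabla V(\phi),\qquad \phi(t,r,\omega)\in\R^n,
\end{equation}
where $\Box$ is the wave operator of the metric
\[
-f\,dt^2+f^{-1}dr^2+r^2d\omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad |Q|<M,
\]
on the region $r>r_+=M+\sqrt{M^2-Q^2}$. The Schwarzschild black hole is the case $Q=0$. We use the coordinate $x\in\R$ given by $dx=dr/f$, with $x=0$ at the photon sphere, which is the maximum point of $f/r^2$. Thus the horizon is at $x=-\infty$. We put $\Sigma=\R_x\times\Sp_\omega$ and make the following assumptions on the potential.
\begin{itemize}
\item[(V1)] $V\ge0$ on $\R^n$, and $V(z)=\frac{m^2}{2}|z|^2+O(|z|^4)$ as $z\to0$, with $m>0$.
\item[(V2)] $V$ extends holomorphically to a tube $\{z\in\mathbb C^n:|\operatorname{Im}z|<\rho_0\}$, on which its second derivatives are bounded.
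\end{itemize}
Examples are the sine-Gordon (axion) potential $1-\cos\phi$, and the potentials $\sqrt{1+|\phi|^2}-1$ and $\log(1+|\phi|^2)$. All three are focusing near $0$. When $n=2$, the last two have solitary waves in Minkowski space, the $Q$-balls of Coleman \cite{Coleman}.

The conserved energy is
\begin{equation}\label{energy}
E[\phi]=\int_\Sigma\Big(\frac{r^2}{2}\big(|\phi_t|^2+|\phi_x|^2\big)+\frac f2|\nabla_\omega\phi|^2+fr^2V(\phi)\Big)dx\,d\omega ,
\end{equation}
and $E_{>R}$ denotes the same integral over $\{x>R\}$. The energy space $\cH$ is the completion of the smooth compactly supported pairs $(\phi,\phi_t)$ for the quadratic form obtained from \eqref{energy} on replacing $V$ by $\frac{m^2}2|\phi|^2$.

\begin{definition}[Solution, bound state]
A \emph{solution} is a distributional solution of \eqref{NLKG} with $\vec\phi=(\phi,\phi_t)\in C(\R;\cH)$. It is a \emph{bound state} if $\{\vec\phi(t):t\ge0\}$ is precompact in $\cH$.
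\end{definition}

Every element of $\cH$ generates a unique solution. Time-periodic and quasi-periodic solutions are bound states. So are solutions that are periodic up to rotations and orthogonal symmetries of $V$, such as a soliton on a circular or precessing orbit.

We recall what is known. The classical no-hair theorems treat fields that do not depend on time; see Bekenstein \cite{Bekenstein}, and Sudarsky \cite{Sudarsky} for nonnegative potentials in spherical symmetry. Some time dependence is allowed by Pe\~na--Sudarsky \cite{PS}, Graham--Jha \cite{GJ} and Yazadjiev--Doneva \cite{YD}. In those works the field is the source of a stationary metric, so its stress-energy tensor is stationary. They do not apply to an oscillating cloud or to a lump in orbit. We refer to \cite{HRreview} for a survey.

For the linear equation $\Box\phi=m^2\phi$ there are no bound states. Asymptotic completeness on Schwarzschild is due to Bachelot \cite{Bachelot}. Rates of decay were obtained only recently, by Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV,SV}. The obstruction is that massive particles have stable bound orbits, which produce extremely long-lived states \cite{Barranco,SV}. These results use separation of variables. For the nonlinear massive equation, the Cauchy problem was solved in the defocusing cubic case by Bachelot and Nicolas \cite{BN,Nicolas}, and late-time tails have been studied numerically \cite{Shao}. Decay results for massless semilinear waves, such as \cite{BS}, rest on integrated local energy decay, which stable trapping destroys.

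The absence of bound states is a delicate property. If the black hole is replaced by a star, there are infinitely many linear bound states \cite{Sussman}. If the black hole rotates, there are linear ones \cite{SR}, nonlinear ones \cite{HRR} and self-gravitating ones \cite{HR,CSR}. If $V$ takes negative values, there are numerically constructed static ones on Schwarzschild \cite{Mennenga}. For a static black hole and $V\ge0$, the no-hair principle leads one to expect the following.

\begin{conjecture}\label{conj}
Equation \eqref{NLKG} has no nonzero bound state.
\end{conjecture}

For attractive interactions we know of no proof of this without symmetry, even for small time-periodic solutions. Our main result gives the conjecture and applies to all solutions.

\begin{theorem}\label{T1}
Assume \textup{(V1)} and \textup{(V2)}. For every solution $\phi$ there are times $t_j\to+\infty$ such that $\vec\phi(t_j)\rightharpoonup0$ in $\cH$ and
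\[
\sup_{|t|\le T}\|\phi(t_j+t)\|_{L^2(\mathcal C)}\longrightarrow0
\]
for all $T>0$ and all compact $\mathcal C\subset\Sigma$. In particular, Conjecture \ref{conj} holds.
\end{theorem}

Decay holds for most times if little energy travels far from the black hole. The total energy may be large.

\begin{theorem}\label{T2}
Assume \textup{(V1)} and \textup{(V2)}. There is $\eps_0=\eps_0(M,Q,V)>0$ with the following property. If a solution satisfies $\limsup_{t\to+\infty}E_{>R_0}[\phi(t)]\le\eps_0$ for some $R_0$, then for all compact $\mathcal C\subset\Sigma$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\phi(t)\|_{L^2(\mathcal C)}^2\,dt=0.
\]
\end{theorem}

\begin{remark}
For bound states that also belong to $L^\infty([0,\infty)\times\Sigma)$, it is enough that $V$ be real analytic and satisfy (V1). This covers the usual sextic $Q$-ball potentials. Indeed, outside a large ball we may replace $V$ by a smooth nonnegative potential with bounded Hessian. Analyticity is used only in Section \ref{S7}, and only near the closed convex hull of the range of $\phi$.
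\end{remark}

\subsection{Outline of the proof of Theorem \ref{T1}}
Give $\cB=\{E\le E_0\}\subset\cH$ the weak topology. It is a compact metric space on which \eqref{NLKG} defines a continuous flow. Following the strategy of Kenig and Merle \cite{KM}, we pass to an element of least energy in the $\omega$-limit set of $\phi$. Minimality prevents its energy from spreading to $x=+\infty$. Averaging along its orbit reduces both theorems to the following statement.

\begin{theorem}[Rigidity]\label{TR}
There is $\eps_0=\eps_0(M,Q,V)>0$ with the following property. Let $\mu$ be an invariant Borel probability measure on $\cB$, and suppose that $E_{>R_0}\le\eps_0$ holds $\mu$-almost everywhere, for some $R_0\ge1$. Then $\mu$ is the Dirac mass at $0$.
\end{theorem}

The proof has three parts.

First, almost every solution is independent of time in $\{x<0\}$. This follows from a Carleman estimate started at the horizon. The geometry behind it is that of Ionescu--Klainerman \cite{IK}. The measure $\mu$ lets us argue as in the proofs of absence of embedded eigenvalues \cite{FH}. The estimate stops at the photon sphere, where pseudoconvexity is lost, and all the stable orbits lie further out.

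Second, we obtain a rate of decay in space. No rate is available for the energy, since slow matter can orbit at any radius. But matter that is bound at radius $R$ must move slowly. We prove this with space-localized Morawetz identities, in the spirit of \cite{Morawetz,Bourgain}. The point is that the Morawetz actions at radii $R$ and $2R$ differ by a time derivative, so that they can be compared and the differences summed from infinity. The result is a long-time Strichartz estimate (a notion due to Dodson \cite{Dodson}) with a power gain in $R$.

Third, almost every solution is analytic in time. The same summation gives a linear estimate at high time frequencies which is uniform in time, and analyticity follows by the method of majorants. The principle that compact trajectories are analytic because their high frequencies are slaved to the low ones is due to Hale and Raugel \cite{HaleRaugel}. Its use for unique continuation is due to Joly and Laurent \cite{JL}; see also \cite{LL}. Those works use damping or observability under geometric control. Here there is no damping, the photon sphere traps light, and the nonlinearity acts on an unbounded region.

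The paper is organized as follows. Section \ref{S2} collects the basic identities and Strichartz estimates. Section \ref{S3} deduces Theorems \ref{T1} and \ref{T2} from Theorem \ref{TR}. Section \ref{S4} treats the region $x<0$, and Section \ref{S5} proves the spatial decay. Section \ref{S6} contains the high-frequency estimate. In Section \ref{S7} we prove analyticity and conclude.

\section{Preliminaries}\label{S2}
\subsection{Notation and basic properties}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. A prime denotes $d/dx$, so that $r'=f$. Unlabelled integrals and the norm $\|\cdot\|$ refer to $L^2(\Sigma,dx\,d\omega)$. We set
\[
\Omega_1=\{0\le x\le2\},\qquad \Omega_R=\{\tfrac R2\le x\le 2R\},\qquad \Omega_R^*=\{\tfrac R4\le x\le4R\}\quad(R=2,4,8,\dots).
\]
We also use the Cartesian variable $y=r\omega\in\R^3$, with gradient $\partial$. Lebesgue and Sobolev norms of $\phi$, and of the functions called $u,v,h$ in Sections \ref{SStr} and \ref{S5}--\ref{S7}, refer to $dy$. On $\{x\ge0\}$ we have $dy\sim r^2dx\,d\omega$.

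Let $G(z)=V(z)-\frac{m^2}2|z|^2$ and $g=\nabla G$. By (V1), (V2) and Cauchy's estimates, for $z\in\R^n$ and $k\ge1$,
\begin{equation}\label{gbounds}
|G(z)|+|z||g(z)|\lesssim\min(|z|^2,|z|^4),\qquad |g^{(k)}(z)|\le C^{k+1}k!\,\min(1,|z|)^{(3-k)_+}.
\end{equation}
In terms of $\psi=r\phi$, equation \eqref{NLKG} reads
\begin{equation}\label{psi}
\cL\psi=-fr\,g(\psi/r),\qquad \cL=\partial_t^2-\partial_x^2-q\Delta_\omega+p,\qquad q=\frac f{r^2},\quad p=m^2f+\frac{f'}r .
\end{equation}
We have $f'>0$, $p\sim f$ and $dq/dr=-2r^{-5}(r^2-3Mr+2Q^2)$. Hence, with $\kappa=\frac{df}{dr}(r_+)>0$,
\begin{gather}
f\sim e^{\kappa x}\ \text{ for }x\le0,\qquad q'\ge c(x_2)\,q\ \text{ for }x\le x_2<0,\label{inner}\\
r\sim\jx,\quad q\sim\jx^{-2},\quad -q'\sim x\jx^{-4},\quad |p'|\lesssim\jx^{-2}\qquad\text{for }x\ge0.\label{outer}
\end{gather}
Put $e[w]=\frac12(|w_t|^2+|w_x|^2+q|\nabla_\omega w|^2+p|w|^2)$. An integration by parts gives $\|\vec\phi\|_\cH^2=\int e[\psi]$.

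\begin{lemma}\label{Lflow}
The Cauchy problem for \eqref{NLKG} is globally well-posed in $\cH$, and $E$ is conserved. For $R\ge1$,
\begin{equation}\label{coercive}
\int_{x>R}e[\psi]\lesssim E_{>R}+E_{>R}^3 .
\end{equation}
The set $\cB$ is weakly compact, and the flow $\R\times\cB\to\cB$ is continuous for the weak topology. If data converge in $\cB$, the solutions converge in $C_{loc}(\R;L^2_{loc}(\Sigma))$.
\end{lemma}

\begin{proof}
The right side of \eqref{psi} is a globally Lipschitz map from $\cH$ to $L^2(dx\,d\omega)$. This gives the first assertion. By (V1), $|z|^2\lesssim V(z)+|z|^6$. The Sobolev inequality $\|\phi\|_{L^6}\lesssim\|\partial\phi\|_{L^2}$ outside a ball, whose constant does not depend on the radius, then gives \eqref{coercive}. For $x\le1$ we have
\[
\|\phi(x)\|_{L^2(\Sp)}\lesssim\|\phi\|_{L^2(1\le x\le2)}+\jx^{1/2}E^{1/2},
\]
and $f$ decays exponentially. So $\cB$ is bounded in $\cH$. By Fatou's lemma, the energy in any open region is weakly lower semicontinuous. Hence $\cB$ is weakly compact.

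Suppose that data converge in $\cB$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of the solutions converges in $C_{loc}(\R;L^2_{loc})$, and weakly in $\cH$ locally uniformly in $t$. The limit satisfies the Duhamel formula with the limiting data. Uniqueness finishes the proof.
\end{proof}

\subsection{Energy, Morawetz and Lagrangian identities}
Let $\cL w=F$. For a function $\chi(x)$ define the Morawetz action
\[
\cM_\chi(t)=-\int w_t\cdot\big(\chi w_x+\tfrac12\chi'w\big).
\]
For weights $\alpha(x)$, $\chi(x)$ and a compactly supported $\Theta(t,x)$, integration by parts gives
\begin{gather}
\frac d{dt}\int\alpha\,e[w]=-\int\alpha'w_t\cdot w_x+\int\alpha F\cdot w_t,\label{Ien}\\
\frac d{dt}\cM_\chi=\int\Big(\chi'|w_x|^2-\frac{\chi q'}2|\nabla_\omega w|^2-\Big(\frac{\chi'''}4+\frac{\chi p'}2\Big)|w|^2-F\cdot\big(\chi w_x+\tfrac12\chi'w\big)\Big),\label{Imor}\\
\iint\Theta\big(|w_t|^2-|w_x|^2-q|\nabla_\omega w|^2-p|w|^2\big)=\iint\Big(\frac{\Theta_{tt}-\Theta_{xx}}2|w|^2-\Theta F\cdot w\Big).\label{Ilag}
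\end{gather}
By density, these hold for finite-energy $w$ and $F\in L^1_{loc}L^2$ when the weights are bounded in $C^3$. If $\alpha'=\chi-\tilde\chi$, then \eqref{Ien} shows that
\begin{equation}\label{Idiff}
\cM_\chi-\cM_{\tilde\chi}=\frac d{dt}\int\Big(\alpha\,e[w]-\frac{\alpha''}4|w|^2\Big)-\int\alpha F\cdot w_t .
\end{equation}

For dyadic $R\ge2$ we use the weights
\[
\chi_R(x)=\frac{x_+^4}{R^4+x_+^4},\qquad \alpha_R(x)=\int_0^x(\chi_R-\chi_{2R}),
\]
and we write $\cM_R=\cM_{\chi_R}$. For $x\geq0$ these weights satisfy
\begin{equation}\label{weights}
x\chi_R'\le4\chi_R,\qquad |\chi_R'''|+\jx^{-2}\chi_R\lesssim R^{-2},\qquad 0\le\alpha_R\lesssim R\chi_R,\qquad|\alpha_R''|\lesssim R^{-1}.
\end{equation}
By \eqref{outer}, the first two terms of \eqref{Imor} are nonnegative, and
\begin{equation}\label{PR}
P_R:=\int\Big(\chi_R'|w_x|^2-\frac{\chi_Rq'}2|\nabla_\omega w|^2\Big)\gtrsim\frac1R\int_{\Omega_R}\big(|w_x|^2+q|\nabla_\omega w|^2\big).
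\end{equation}
We measure the kinetic energy at radius $R$ by
\[
k_R[w]=\sup_{|I|=R}\frac1R\int_I\int_{\Omega_R^*}\big(|w_x|^2+q|\nabla_\omega w|^2\big).
\]
Here and below, $I$ ranges over time intervals.

\subsection{Strichartz estimates}\label{SStr}
For $K\in2^{\mathbb Z}$, let $u_K$ be the Littlewood--Paley piece of $u$ at frequency $K$ in $y\in\R^3$. The kernel of $e^{it\sqrt{m^2-\Delta}}$, localized to frequencies $|\xi|\sim K$, is $O(K(1+K)|t|^{-1})$; see for example \cite{GPW}. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give the following standard estimate. If $v$ has frequencies $|\xi|\sim K$ and $t_0\in I$, then
\begin{equation}\label{flat}
\|v\|_{L^3_IL^6}\lesssim\min(K^{\frac13},K^{-\frac13})\Big(\|(v,v_t)(t_0)\|_{H^1\times L^2}+\|(\partial_t^2-\Delta+m^2)v\|_{L^1_IL^2}\Big).
\end{equation}
By a linear change of variables, $\Delta$ may be replaced by $\dv(a_0\partial\,\cdot)$, uniformly for $a_0$ in a compact set of positive definite matrices.

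Now let $R\ge1$. Let $\rho(x)$ be supported in $\{x\ge R/4\}$, with $|\rho^{(j)}|\lesssim R^{-j}$ for $0\le j\le3$. With $a=f\,\mathrm{Id}+(f^2-f)\,\omega\otimes\omega$ we have
\[
r^{-1}\cL(rv)=v_{tt}-\dv(a\partial v)+f'\partial_rv+m^2fv.
\]
Hence, if $\cL(rv)=rh$, the function $u=\rho v$ solves
\begin{equation}\label{local}
u_{tt}-\dv(a\partial u)+m^2u=H:=\rho h+c_1\cdot\partial v+c_0v\qquad\text{on }\R^3 .
\end{equation}
Here $c_0,c_1$ are supported in $\supp\rho$, with $|c_0|+|c_1|\lesssim R^{-1}$ and $|\partial c_0|\lesssim R^{-2}$. We cut off $a-\mathrm{Id}$ in $\{R/8\le x\le R/4\}$. Then $a$ is uniformly elliptic on $\R^3$, with $|a-\mathrm{Id}|\lesssim R^{-1}$ and $|\partial a|\lesssim R^{-2}$.

\begin{lemma}\label{LStr}
In this setting, for $|I|\le2R$,
\[
\|u_K\|_{L^3_IL^6}\lesssim\min(K^{\frac13},K^{-\frac16})\,d,\qquad d:=\sup_I\|(v,v_t)\|_{H^1\times L^2(\supp\rho)}+\|\rho h\|_{L^1_IL^2}.
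\]
\end{lemma}

\begin{proof}
Note that $\|H\|_{L^1_IL^2}\lesssim d$. For $K\le1$ we move $\dv((a-\mathrm{Id})\partial u)$ to the right side and use \eqref{flat}.

For $K>1$ we freeze the coefficients on short intervals, as in \cite{BC,Tataru}. The usual commutator estimate shows that $u_K$ solves \eqref{local} with a source of norm $O(d)$ in $L^1_IL^2$. Put $L=RK^{-1/2}$. Choose a Schwartz function $\eta$ with Fourier support in $\{|\xi|\le\frac14\}$ and $\sum_{j\in\mathbb Z^3}\eta(\cdot-j)=1$, and let $\eta_j(y)=\eta(y/L-j)$. Then $\eta_ju_K$ has frequencies $|\xi|\sim K$.

Apply $\partial_t^2-\dv(a(Lj)\partial\,\cdot)+m^2$ to $\eta_ju_K$. The result is $\eta_j$ times the source, plus an error whose $\ell^2_jL^2$ norm at each time is at most
\[
C\big(LR^{-2}K+R^{-2}+L^{-1}+L^{-2}K^{-1}\big)d\lesssim L^{-1}d.
\]
Since $\sum_j|\eta_j|^6\gtrsim1$, Minkowski's inequality and \eqref{flat} give, for $J\subset I$ with $|J|\le L$,
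\[
\|u_K\|_{L^3_JL^6}\lesssim\Big(\sum_j\|\eta_ju_K\|_{L^3_JL^6}^2\Big)^{1/2}\lesssim K^{-1/3}d.
\]
Summing the cubes over $O(K^{1/2})$ intervals $J$ costs a factor $K^{1/6}$.
\end{proof}

\section{Reduction to invariant measures}\label{S3}
In this section we assume Theorem \ref{TR} and prove the main results. Let $\phi$ be a solution and $E_0=E[\phi]$. Let $\cK\subset\cB$ be the set of weak limits of $\vec\phi(t_j)$ with $t_j\to+\infty$. By Lemma \ref{Lflow}, $\cK$ is nonempty, compact and invariant.

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $R_0\ge1$. Every limit point as $T\to\infty$ of the measures $T^{-1}\int_0^T\delta_{\vec\phi(t)}\,dt$ is an invariant probability measure carried by $\cK$. By lower semicontinuity, $E_{>R_0}\le\eps_0$ on $\cK$. So every limit point is $\delta_0$. It remains to note that $\|\phi\|^2_{L^2(\mathcal C)}$ is a continuous function on $\cB$.
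\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\phi_*$ be a solution whose data minimize $E$ on $\cK$. We claim that
\[
\lim_{R\to\infty}\sup_{t\in\R}E_{>R}[\phi_*(t)]=0.
\]
Otherwise there are $\eta>0$, times $s_j$ and radii $R_j\to\infty$ with $E_{>R_j}[\phi_*(s_j)]\ge\eta$. A weak limit point of $\vec\phi_*(s_j)$ lies in $\cK$. Its energy in each region $\{x<R\}$ is at most $E[\phi_*]-\eta$, which contradicts minimality.

Thus the preceding proof applies to $\phi_*$, and shows that $0$ is a weak limit point of its orbit. This orbit lies in $\cK$, so $0\in\cK$. That is, $\vec\phi(t_j)\rightharpoonup0$ for some $t_j\to+\infty$. The local convergence follows from Lemma \ref{Lflow}. If $\phi$ is a bound state, then $\vec\phi(t_j)\to0$ strongly. Hence $E[\phi]=0$ and $\phi=0$.
\end{proof}

The rest of the paper proves Theorem \ref{TR}. By invariance of $\mu$ and continuity in time, almost every solution satisfies $E_{>R_0}\le\eps_0$ at all times. We take $\eps_0\le1$, so that \eqref{coercive} gives
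\begin{equation}\label{small}
\sup_t\int_{x>R_0}e[\psi]\lesssim\eps_0 .
\end{equation}
From now on, constants may depend on $E_0$ and $R_0$, except for those that multiply a power of $\eps_0$.

\section{The region inside the photon sphere}\label{S4}

\begin{proposition}\label{Pinner}
For $\mu$-almost every solution, $\phi_t=0$ in $\{x<0\}$.
\end{proposition}

\begin{proof}
Fix $s\in\R$ and put $w(t)=\psi(t+s)-\psi(t)$. Then $w$ and $w_x$ are bounded in $L^2(dx\,d\omega)$, uniformly on $\cB$. Since $g$ is Lipschitz,
\[
|w_{xx}-w_{tt}+q\Delta_\omega w|\lesssim f|w|.
\]

\textbf{Step 1.} An ordinary differential equation in a Hilbert space.

Let $\mathfrak h=L^2(\cB,\mu;L^2(\Sp;\mathbb C^n))$. The flow induces a strongly continuous unitary group $e^{itD}$ on $\mathfrak h$, which commutes with $\Delta_\omega$. Let $W(x)\in\mathfrak h$ be the function that sends the data to $w(0,x,\cdot)$. Then $W\in H^1(\R;\mathfrak h)$, and $e^{itD}W(x)$ corresponds to $w(t,x,\cdot)$.

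Fix $x_1<x_2<0$ and a cutoff $\zeta$ equal to $1$ for $x\le x_1$ and to $0$ for $x\ge x_2$. The function $U=\zeta W$ satisfies
\begin{equation}\label{ODE}
U''+D^2U+q\Delta_\omega U=J,\qquad |J(x)|_{\mathfrak h}\le Ce^{\kappa x}|U(x)|_{\mathfrak h}+\beta(x),
\end{equation}
with $\beta\in L^2(\R)$ supported in $[x_1,x_2]$. The precise meaning is as follows. Take $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\eta(0)=1$. Put $\Pi_j=\eta(D/j)\mathbf 1_{\{-\Delta_\omega\le j\}}$. Applying $\Pi_j$ amounts to convolving in time with a Schwartz function and keeping finitely many spherical harmonics. So $U_j=\Pi_jU$ solves \eqref{ODE} with right side $\Pi_jJ$, in a subspace on which $D$ and $\Delta_\omega$ are bounded. In the rest of this proof, $\|\cdot\|$ is the norm of $L^2(\R;\mathfrak h)$.

\textbf{Step 2.} The Carleman estimate.

Let $\lambda\ge\kappa$ and assume that $e^{-(\lambda-\kappa)x}U\in L^2$. Then $e^{-\lambda x}J\in L^2$. We claim that
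\begin{equation}\label{Carleman}
\lambda^{3/2}\|e^{-\lambda x}U\|\le C\|e^{-\lambda x}J\|,
\end{equation}
with $C$ independent of $\lambda$.

We have $U_j''+D^2U_j=J_j:=\Pi_jJ-q\Delta_\omega U_j$, and $e^{-\lambda x}J_j\in L^2$ by \eqref{inner}. The function
\[
U^0(x)=U_j(x)-\int_{-\infty}^x\frac{\sin((x-x')D)}{D}\,J_j(x')\,dx'
\]
solves the homogeneous equation and belongs to $H^1((-\infty,0);\mathfrak h)$. The quantity $|(U^0)'|_{\mathfrak h}^2+|DU^0|_{\mathfrak h}^2$ is constant and integrable there. Hence $U^0$ is constant, and so $U^0=0$. Young's inequality and the equation now show that $v=e^{-\lambda x}U_j\in H^2(\R;\mathfrak h)$.

Write $e^{-\lambda x}\Pi_jJ=Tv+2\lambda v'$, where $T=\partial_x^2+\lambda^2+D^2+q\Delta_\omega$. Expanding the square gives
\[
\|e^{-\lambda x}\Pi_jJ\|^2=\|Tv\|^2+4\lambda^2\|v'\|^2+2\lambda\int_\R q'|\nabla_\omega v|_{\mathfrak h}^2\,dx.
\]
Pairing $Tv$ with $v$ and using $D^2\ge0$ gives
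\[
\lambda^2\|v\|^2\le\|Tv\|\|v\|+\|v'\|^2+\int_\R q|\nabla_\omega v|_{\mathfrak h}^2\,dx .
\]
Since $q\lesssim q'$ on $\supp v$, we obtain $\lambda^3\|v\|^2\lesssim\|e^{-\lambda x}J\|^2$. Letting $j\to\infty$ proves \eqref{Carleman}.

\textbf{Step 3.} Conclusion.

By induction, \eqref{Carleman} holds with both sides finite for $\lambda=\kappa,2\kappa,3\kappa,\dots$. For large $\lambda$ we absorb the first term in the bound for $J$. This gives $\lambda^{3/2}\|e^{-\lambda x}U\|\lesssim e^{-\lambda x_1}\|\beta\|_{L^2}$. Letting $\lambda\to\infty$, we find that $W=0$ for $x\le x_1$. Finally let $x_1\uparrow0$, and let $s$ range over the rationals.
\end{proof}

\section{Morawetz and long-time Strichartz estimates}\label{S5}
In this section we turn the smallness \eqref{small} into a rate of decay, and we fix $\eps_0$.

\subsection{Decay of the kinetic energy}

\begin{proposition}\label{Pkin}
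If $\eps_0$ is small, almost every solution satisfies $k_R[\psi]\lesssim R^{-1/2}$ for all dyadic $R\ge2$.
\end{proposition}

\begin{proof}
We use the identities of Section \ref{S2} with $w=\psi$ and $F=-\partial_\psi\Gamma$, where $\Gamma(x,\psi)=fr^2G(\psi/r)$. The last term of \eqref{Imor} equals
\[
\int\Big(\tfrac12\chi_R'\,\psi\cdot\partial_\psi\Gamma-\chi_R'\Gamma-\chi_R(\partial_x\Gamma)(x,\psi)\Big).
\]
The region $x\le R_0$ contributes $O(R^{-4})$. In the region $x\ge R_0$, the integrand is $O(\chi_R\jx^{-3}|\psi|^4)$ by \eqref{gbounds} and \eqref{weights}. By \eqref{small} and the one-dimensional Sobolev inequality, $\|\psi(t,x)\|^2_{L^2(\Sp)}\lesssim\eps_0$ for $x\ge R_0$. The Gagliardo--Nirenberg inequality on $\Sp$ then gives
\[
\int_{\Sp}|\psi|^4d\omega\lesssim\eps_0\int_{\Sp}\big(|\nabla_\omega\psi|^2+|\psi|^2\big)d\omega.
\]
For small $\eps_0$, the gradient term is absorbed by $P_R$, in view of \eqref{outer}. The terms containing $|\psi|^2$ are $O(R^{-2})$ by \eqref{weights}. Hence
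\begin{equation}\label{almost}
\frac d{dt}\cM_R\ge\frac12P_R-CR^{-2}.
\end{equation}

Let $\mathcal A_R$ be the operator that averages a function of time over $[t,t+R^{3/2}]$. By \eqref{almost}, $\cM_R\le\mathcal A_R\cM_R+CR^{-1/2}$. By \eqref{Idiff}, $\cM_R-\cM_{2R}$ is the time derivative of
\[
\int\Big(\alpha_R\,(e[\psi]+\Gamma)-\tfrac14\alpha_R''|\psi|^2\Big)=O(R).
\]
Therefore $\cM_R\le\mathcal A_R\cM_{2R}+CR^{-1/2}$. Iterating, we get for dyadic $R'>R$
\[
\cM_R\le\mathcal A_R\mathcal A_{2R}\cdots\mathcal A_{R'/2}\,\cM_{R'}+CR^{-1/2}.
\]
At a fixed time, invariance bounds the $L^1(\mu)$ norm of the first term on the right by $\int|\cM_{R'}(0)|\,d\mu$. This tends to $0$ as $R'\to\infty$, by dominated convergence. So almost every solution satisfies $\cM_R(t)\le CR^{-1/2}$ for rational $t$, and then for all $t$.

Averaging backward in time gives $\cM_R\ge-CR^{-1/2}$ in the same way. Now \eqref{almost} yields $\int_IP_R\,dt\lesssim R^{-1/2}$ for $|I|=R$. For $R\ge4$ we have $\Omega_R^*=\Omega_{R/2}\cup\Omega_{2R}$, so \eqref{PR} finishes the proof. For $R=2$ the energy bound suffices.
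\end{proof}

\subsection{A long-time Strichartz estimate}

\begin{proposition}\label{PLTS}
If $\eps_0$ is small, almost every solution satisfies
\[
\sigma_R:=\sup_{|I|=R}\|\phi\|_{L^3_IL^6(\Omega_R)}\lesssim R^{-1/24}\qquad(R=2,4,\dots).
\]
\end{proposition}

\begin{proof}
Each $\sigma_R$ is finite by the Sobolev inequality. We use Section \ref{SStr} with $v=\phi$ and $h=-fg(\phi)$, so that $|h|\lesssim|\phi|^3$.

\textbf{Step 1.} Smallness.

For $\ell=1,2,4,\dots$, let $\sigma(\ell)$ be the supremum over $|I|=\ell$ of the norm of $\phi$ in $L^3_IL^6(\{x\ge R_0+\ell\})$. By \eqref{small}, $\sigma(1)\lesssim\eps_0^{1/2}$. Apply Lemma \ref{LStr} with $R=\ell$, and with $\rho=0$ for $x\le R_0+\ell$ and $\rho=1$ for $x\ge R_0+2\ell$. Summing over $K$ gives
\[
\sigma(2\ell)\le C\eps_0^{1/2}+C\sigma(\ell)^3,
\]
with $C=C(M,Q,V)$. By induction, $\sigma(\ell)\lesssim\eps_0^{1/2}$ for all $\ell$. Hence $\sigma_R\lesssim\eps_0^{1/2}$ for $R\ge4R_0$.

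\textbf{Step 2.} Decay.

Let $R\ge8R_0$ and $|I|=R$. Take $\rho=1$ on $\Omega_R$ with support in $\Omega_R^*$, and put $u=\rho\phi$ and $\delta=R^{-1/4}$. By Proposition \ref{Pkin},
\begin{equation}\label{slow}
\frac1R\int_I\Big(\|\partial\phi\|_{L^2(\Omega_R^*)}^2+\|\partial u\|_{L^2}^2\Big)dt\lesssim\delta^2.
\end{equation}
Moreover, $\nu:=\|\rho h\|_{L^1_IL^2}\lesssim\eps_0(\sigma_{R/2}+\sigma_{2R})\lesssim1$. By Lemma \ref{LStr}, the frequencies $K<\delta$ and $K>\delta^{-1}$ contribute $O(\delta^{1/6})$ to $\|u\|_{L^3_IL^6}$.

Let $\delta\le K\le\delta^{-1}$. We use \eqref{local}, \eqref{slow} and the bound $\|(c_0\phi)_K\|_{L^2}\lesssim K^{-1}\|\partial(c_0\phi)\|_{L^2}$. They give
\[
\|(\partial_t^2-\Delta+m^2)u_K\|_{L^1_IL^2}\lesssim d_K:=\nu+(K+K^{-1})\delta .
\]
So $u_K$ is within $O(d_K)$, in $L^\infty_I(H^1\times L^2)$, of a free Klein--Gordon wave. By Plancherel's theorem and $m>0$, the energy of a free wave is bounded by a constant times the mean of its squared $H^1$ norm over any interval of length at least $1$. By \eqref{slow}, this mean is $O(d_K^2)$. Thus $\|(u_K,\partial_tu_K)\|_{H^1\times L^2}\lesssim d_K$ on $I$. By \eqref{flat}, the frequencies $\delta\le K\le\delta^{-1}$ contribute $O(\nu+\delta^{1/3})$ in total.

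Altogether,
\[
\sigma_R\le CR^{-1/24}+C'\eps_0(\sigma_{R/2}+\sigma_{2R}),\qquad C'=C'(M,Q,V).
\]
Multiply by $\min(R,R')^{1/24}$ and take the supremum over $R$, which is finite by Step 1. Absorb the last term and let $R'\to\infty$.
\end{proof}

\section{A high-frequency estimate}\label{S6}
From now on we fix one solution $\phi=\psi/r$ for which the conclusions of Propositions \ref{Pinner}, \ref{Pkin} and \ref{PLTS} hold. Our goal is to show that $\phi=0$.

Let $\gamma=\frac18$. For functions on $\R\times\{x\ge0\}$ define
\begin{align*}
\|u\|_X&=\sup_t\|u(t)\|_{L^2(\Omega_1)}+\sup_{R\ge2}\ \sup_{|I|=R}R^{\gamma/3}\|u\|_{L^3_IL^6(\Omega_R)},\\
\|h\|_Y&=\sup_t\|h(t)\|_{L^2(\Omega_1)}+\sup_{R\ge2}\ \sup_{|I|=R}R^{\gamma}\|h\|_{L^1_IL^2(\Omega_R)}.
\end{align*}
Both norms are invariant under time translation. Proposition \ref{PLTS} says that $\phi\in X$.

\begin{proposition}\label{Phigh}
There is $N_0$ such that the following holds for $N\ge N_0$. Let $\vartheta(t)$ be a real Schwartz function with Fourier support in $\{N/2\le|\tau|\le2N\}$. Put $w=\vartheta*_t\psi$, $F=\cL w$ and $B=\|F/r\|_Y$. Then
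\[
\|w/r\|_X\lesssim N^{-1/8}B,\qquad \|w/r\|_{L^\infty}\lesssim N^{7/8}B,
\]
with constants independent of $\vartheta$ and $N$.
\end{proposition}

\begin{proof}
We may assume $B<\infty$. Since $\int\vartheta=0$, both $w$ and $F$ vanish for $x<0$. All time derivatives of $w$ have bounded energy, and $F\in L^\infty_tL^2$. By elliptic regularity, $w\in L^\infty_tH^2_{loc}(\Sigma)$. In particular $\|w(t,x)\|_{L^2(\Sp)}=O(x)$ as $x\to0$, and the first derivatives of $w$ are bounded in $L^2(\Sp)$ near $x=0$. Also $k_R[w]=O_\vartheta(R^{-1/2})$ by Proposition \ref{Pkin}. These qualitative facts are all that we use about $\psi$.

Bernstein's inequality in time gives
\begin{equation}\label{Bern}
\|w_t\|_*\sim N\|w\|_*
\end{equation}
for each of the time-translation invariant norms $\|\cdot\|_*$ used below. Write $\ul{A}=\sup_{|I|=1}\int_I|A(t)|\,dt$, and define
\begin{gather*}
a_1^2=\ul{\int_{\Omega_1}x^{-\frac12}|w_x|^2+x^{-\frac52}|w|^2+x^{\frac32}\big(|w_t|^2+|\nabla_\omega w|^2\big)},\\
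a_R^2=\sup_t\int_{R/3\le x\le3R}e[w]\quad(R\ge2),\qquad A=\sup_{R\ge1}R^\gamma a_R,\qquad b=\sup_t\|w(t)\|.
\end{gather*}
The numbers $a_R$ and $b$ are finite. The main task is to prove that $A\lesssim B$.

\textbf{Step 1.} The kinetic energy controls the energy. We claim that
\begin{equation}\label{equi}
a_R^2\lesssim k_R[w]+R^{-2\gamma}(b^2+B^2)\qquad(R\ge2).
\end{equation}

Use \eqref{Ilag} with $\Theta=\theta((t-t_0)/R)\rho(x/R)$. Here $\theta,\rho\ge0$ are smooth and compactly supported, $\theta=1$ on $[-1,1]$, $\rho=1$ near $[\frac13,3]$, and $\supp\rho\subset[\frac14,4]$. We obtain
\[
\frac1R\iint\Theta|w_t|^2\lesssim k_R[w]+\frac1R\iint\Theta|w|^2+R^{-2}b^2+R^{-1-\gamma}Bb .
\]
Take the supremum over $t_0$. For large $N$, the second term on the right is absorbed by \eqref{Bern}. So $R^{-1}\iint\Theta\,e[w]$ is bounded by the right side of \eqref{equi}.

To pass from this time average to a supremum, use \eqref{Ien} on $|t-t_0|\le R$ with $\alpha=\rho_1(x/R)^2$, where $\rho_1=1$ on $[\frac13,3]$ and $\rho=1$ on $\supp\rho_1$. The source term is at most $CR^{-\gamma}B\sup_t(\int\alpha\,e[w])^{1/2}$, and \eqref{equi} follows. Since $2\gamma<\frac12$, we conclude that $A<\infty$.

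\textbf{Step 2.} A gain at the photon sphere. We claim that
\begin{equation}\label{gain}
b\lesssim N^{-5/8}(A+B).
\end{equation}

Split $\Omega_1$ at $x=N^{-1/2}$ and use \eqref{Bern}:
\[
\ul{\int_{\Omega_1}|w|^2}\le N^{-\frac54}\ul{\int_{\Omega_1}x^{-\frac52}|w|^2}+N^{\frac34}\ul{\int_{\Omega_1}x^{\frac32}|w|^2}\lesssim N^{-\frac54}A^2.
\]
Hence $\ul{\int_{x\le4}|w_t|^2}\lesssim N^{3/4}A^2$. Now apply \eqref{Ilag} with $\Theta=\theta(t-t_0)\rho_2(x)$, where $\rho_2=1$ on $[-1,3]$ and $\rho_2=0$ for $x\ge4$. It gives $\ul{\int_{x\le3}e[w]}\lesssim N^{3/4}A^2+B^2$. By \eqref{Ien}, the same bound holds for $\sup_t\int_{\Omega_1}e[w]$. Since $\sum_Ra_R^2\lesssim A^2$, we get $\sup_t\|w_t\|\lesssim N^{3/8}(A+B)$. Now \eqref{Bern} gives \eqref{gain}.

\textbf{Step 3.} The Morawetz identities.

We add one weight to the family $\chi_R$. Let $\chi_1$ be smooth on $(0,\infty)$ with $\chi_1'>0$, and let
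\[
\chi_1=\sqrt x\ \text{ on }[0,\tfrac1{16}],\qquad \chi_1=\chi_2\ \text{ on }[2,\infty).
\]
Put $\cM_1=\cM_{\chi_1}$ and $\alpha_1=\int_0^x(\chi_1-\chi_2)$, so that $|\alpha_1|\lesssim\min(x^{3/2},1)$. The identities \eqref{Imor} and \eqref{Idiff} remain valid. Indeed, if we integrate over $\{x>\eps\}$, the boundary terms are $O(\eps^{1/2})$.

On $(0,\frac1{16}]$ we have $\chi_1'=\frac12x^{-1/2}$ and $\frac14\chi_1'''=\frac3{32}x^{-5/2}$. Hardy's inequality reads
\[
\int_0^cx^{-5/2}|w|^2dx\le\frac{16}9\int_0^cx^{-1/2}|w_x|^2dx\qquad(c>0),
\]
and $\frac3{32}\cdot\frac{16}9=\frac16<\frac12$. Therefore
\begin{equation}\label{P1}
\begin{split}
P_1&:=\int\Big(\chi_1'|w_x|^2-\frac{\chi_1q'}2|\nabla_\omega w|^2\Big)-\frac14\int_{x\le1/16}\chi_1'''|w|^2\\
&\gtrsim\int_{\Omega_1}\Big(x^{-\frac12}|w_x|^2+x^{-\frac52}|w|^2+x^{\frac32}|\nabla_\omega w|^2\Big).
\end{split}
\end{equation}

For dyadic $R\ge1$ write \eqref{Imor} as $\frac d{dt}\cM_R=P_R+\mathcal E_R$. We claim that, for $|I|\ge R$,
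\begin{gather}
\int_I|\mathcal E_R|\,dt+\frac1R\int_I\Big|\int\alpha_RF\cdot w_t\Big|dt\lesssim\frac{|I|}R\,R^{-2\gamma}(b^2+AB),\label{err}\\
\ul{\cM_R}+\frac1R\ul{\int\Big(\alpha_Re[w]-\frac{\alpha_R''}4|w|^2\Big)}\lesssim R^{-2\gamma}A^2.\label{bdry}
\end{gather}
It suffices to take $|I|=R$. The terms of $\mathcal E_R$ containing $|w|^2$ are $O(R^{-2}b^2)$. On $\Omega_{R'}$ with $R'\ge2$, the weights $\chi_R$, $\chi_R'$, $\alpha_R/R$ and $\alpha_R''/R$ are all $O(\min(1,R'/R)^4)$. So these regions contribute to the terms containing $F$ at most
\[
C\sum_{R'}\min\Big(1,\frac{R'}R\Big)^4\max\Big(1,\frac R{R'}\Big)(R')^{-2\gamma}AB\lesssim R^{-2\gamma}AB.
\]
Their contribution to \eqref{bdry} is bounded in the same way. On $\Omega_1$ the four weights are bounded by $CR^{-4}$ times $x^{1/2}$, $x^{-1/2}$, $x^{3/2}$ and $x^{-1/2}$ respectively. By Cauchy--Schwarz, $\Omega_1$ therefore contributes $O(R^{-3}a_1B)$ to the terms containing $F$, and $O(R^{-4}a_1^2)$ to \eqref{bdry}. This proves the claim.

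\textbf{Step 4.} Summation from infinity.

Let $\overline\cM_R(t)=\int_t^{t+1}\cM_R$ and $m_R=\sup_t|\overline\cM_R(t)|$. Let $\Lambda\ge1$ and put
\[
\Xi=\Lambda^{-1}A^2+\Lambda(b^2+AB+B^2).
\]
We have $P_R\ge0$. So by \eqref{err}, $\overline\cM_R(t)$ exceeds its mean over $[t,t+\Lambda R]$ by at most $CR^{-2\gamma}\Xi$. Likewise, it falls below its mean over $[t-\Lambda R,t]$ by at most this amount. By \eqref{Idiff}, \eqref{err} and \eqref{bdry}, the mean of $\overline\cM_R-\overline\cM_{2R}$ over an interval of length $\Lambda R$ is $O(R^{-2\gamma}(\Lambda^{-1}A^2+AB))$. Hence
\[
m_R\le m_{2R}+CR^{-2\gamma}\Xi,
\]
with $C$ independent of $\Lambda$. By \eqref{bdry}, $m_R\to0$ as $R\to\infty$. So $m_R\lesssim R^{-2\gamma}\Xi$. Integrating $\frac d{dt}\overline\cM_R$ and using \eqref{err} once more, we get
\[
\sup_{|I|=R}\int_IP_R\,dt\lesssim R^{-2\gamma}\Xi\qquad(R\ge1).
\]

By \eqref{PR} and \eqref{P1}, $k_R[w]\lesssim R^{-2\gamma}\Xi$. Then \eqref{equi} gives $a_R^2\lesssim R^{-2\gamma}\Xi$ for $R\ge2$. By \eqref{P1}, every term of $a_1^2$ other than $x^{3/2}|w_t|^2$ is $O(\Xi)$. That term is also $O(\Xi)$, by \eqref{Ilag} with $\Theta=\theta(t-t_0)x_+^{3/2}\rho_2(x)$. Thus $A^2\lesssim\Xi$.

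Fixing $\Lambda$ large gives $A\lesssim b+B$. By \eqref{gain}, for $N$ large,
\begin{equation}\label{AB}
A\lesssim B,\qquad b\lesssim N^{-5/8}B.
\end{equation}

\textbf{Step 5.} The $X$ and $L^\infty$ bounds.

Let $R\ge2$, $|I|=R$ and $u=\rho w/r$, where now $\rho=1$ on $\Omega_R$ and $\supp\rho\subset[R/3,3R]$. Lemma \ref{LStr} gives the first of the following bounds. Bernstein's inequality in $y$ and \eqref{Bern} give the second:
\[
\|u_K\|_{L^3_IL^6}\lesssim\min(K^{\frac13},K^{-\frac16})R^{-\gamma}B,\qquad
\|u_K\|_{L^3_IL^6}\lesssim R^{\frac13}KN^{-1}R^{-\gamma}B.
\]
Take their geometric mean with weights $\frac78$ and $\frac18$. The result is summable in $K$, because $\frac18<\frac7{48}$. Hence $\|u\|_{L^3_IL^6}\lesssim N^{-1/8}R^{-1/12}B$. Together with \eqref{AB}, this proves the $X$ bound.

Finally consider balls in $y$ of a small fixed radius, centered in $\{x\ge0\}$. On the doubled balls, Bernstein's inequality in time gives $\sup_t\|F/r\|_{L^2}\lesssim NB$ and $\sup_t\|w_{tt}/r\|_{L^2}\lesssim N^2b$. By interior elliptic regularity, $\sup_t\|w/r\|_{H^2}\lesssim N^{11/8}B$ on each ball, uniformly. The inequality $\|u\|_{L^\infty}\lesssim\|u\|_{L^2}^{1/4}\|u\|_{H^2}^{3/4}$ then gives $\|w/r\|_{L^\infty}\lesssim N^{-\frac5{32}+\frac{33}{32}}B=N^{7/8}B$.
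\end{proof}

\section{Exclusion of the minimal counterexample}\label{S7}
\subsection{Analyticity in time}
On $\R\times\{x\ge0\}$ define
\[
\|u\|_Z=\|u\|_X+\|u_t\|_X+\|u\|_{L^\infty},\qquad\|h\|_{Y^1}=\|h\|_Y+\|h_t\|_Y.
\]
The norms $X$ and $Z$ are lower semicontinuous under convergence of distributions.

Let $S$ be a smooth cutoff to time frequencies $|\tau|\lesssim N_1$, where $N_1\ge N_0$. Let $u$ be a finite linear combination of time translates and time derivatives of $\phi$, and let $\cL(ru)=rh$. Proposition \ref{Phigh} applies to each dyadic piece of $(1-S)u$. The piece of $h$ at frequency $N$ has $Y$ norm at most $C\min(\|h\|_Y,N^{-1}\|h_t\|_Y)$. Summing over $N$, we find that with $\eps=CN_1^{-1/8}$,
\begin{equation}\label{slave}
\begin{gathered}
\|(1-S)u\|_X\le\eps\|h\|_Y,\qquad\|(1-S)u\|_{L^\infty}\le\eps\|h_t\|_Y,\\
\|(1-S)u\|_Z\le\eps\|h\|_{Y^1}.
\end{gathered}
\end{equation}

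\begin{proposition}\label{Pan}
There is $C$ such that $\|\partial_t^k\phi\|_{L^\infty(\R\times\Sigma)}\le C^kk!$ for all $k\ge1$.
\end{proposition}

\begin{proof}
By Proposition \ref{Pinner}, it suffices to work in $\{x\ge0\}$. Let $\tilde\phi$ denote any convex combination of time translates of $\phi$. Write $\delta_su=(u(\cdot+s)-u)/s$.

\textbf{Step 1.} $\phi\in Z$.

By \eqref{gbounds}, H\"older's inequality and $\phi\in X$,
\[
\|fg^{(1)}(\tilde\phi)u\|_Y\lesssim\|u\|_X.
\]
Apply \eqref{slave} to $u=\delta_s\phi\in X$, for which $h=-f\delta_s(g(\phi))$. For $N_1$ large we can absorb the right side, and we get $\|\delta_s\phi\|_X\le2\|S\delta_s\phi\|_X\lesssim N_1\|\phi\|_X$. So $\phi_t\in X$.

It follows that $\partial_t(fg(\phi))\in Y$. By \eqref{slave}, $(1-S)\phi\in L^\infty$. Also $S\phi\in L^\infty$ by elliptic regularity, because $S\phi$, $S\phi_{tt}$ and $S(g(\phi))$ are bounded in $L^2(\{x\ge-1\})$. Thus $\phi\in Z$.

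\textbf{Step 2.} A multilinear estimate. There is $C_0\ge1$ such that for all $j\ge1$,
\begin{equation}\label{multi}
\|fg^{(j)}(\tilde\phi)(u_1,\dots,u_j)\|_{Y^1}\le C_0^j\,j!\prod_{i=1}^j\|u_i\|_Z .
\end{equation}

To see this, expand the time derivative. We get $j+2$ terms in all, each with at most one differentiated factor. On $\Omega_1$, put that factor (or $u_1$, if there is none) in $L^\infty_tL^2$ and the others in $L^\infty$. On $\Omega_R$ with $R\geq2$, the bound \eqref{gbounds} shows that every term contains at least three factors, if we count the powers of $|\tilde\phi|$. Put three of them, including the differentiated one, in $L^3_IL^6$, and the others in $L^\infty$. This proves \eqref{multi}.

We now increase $N_1$ so that $\eps C_0\le\frac14$. By Bernstein's inequality there is $C_1$ such that
\[
\|S\partial_t^k\phi\|_Z\le C_1^k\qquad(k\ge1).
\]

\textbf{Step 3.} $\partial_t^k\phi\in Z$ for all $k$.

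Suppose that $\phi,\dots,\partial_t^k\phi\in Z$. For $k\ge1$, Fa\`a di Bruno's formula reads
\begin{equation}\label{Faa}
\frac{\partial_t^k(g(\phi))}{k!}=\sum_{j=1}^k\frac1{j!}\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}g^{(j)}(\phi)\Big(\frac{\partial_t^{k_1}\phi}{k_1!},\dots,\frac{\partial_t^{k_j}\phi}{k_j!}\Big).
\end{equation}
In $\delta_s\partial_t^k(g(\phi))$, the function $u=\delta_s\partial_t^k\phi$ occurs only in one term, which is $g^{(1)}(\tilde\phi)u$ or, when $k=0$, an average of such expressions. The other terms involve only translates of $\partial_t^i\phi$ with $i\le k$, and $\delta_s\partial_t^i\phi$ with $i<k$. These are bounded in $Z$ uniformly in $s$. So \eqref{slave} and \eqref{multi} give $\|u\|_Z\le C(k)+\frac14\|u\|_Z$. Letting $s\to0$, we get $\partial_t^{k+1}\phi\in Z$.

\textbf{Step 4.} Majorants.

Let $z_k=\|\partial_t^k\phi\|_Z/k!$. By \eqref{slave}, \eqref{multi} and \eqref{Faa},
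\[
z_k\le\frac{C_1^k}{k!}+\eps\sum_{j=1}^kC_0^j\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}z_{k_1}\cdots z_{k_j}.
\]
Fix $l$ and put $\mathcal Z(\lambda)=\sum_{k=1}^lz_k\lambda^k$ for $\lambda\ge0$. As long as $C_0\mathcal Z\le\frac12$,
\[
\mathcal Z\le e^{C_1\lambda}-1+\frac{\eps C_0\mathcal Z}{1-C_0\mathcal Z}\le e^{C_1\lambda}-1+\frac12\mathcal Z.
\]
Choose $\lambda_0>0$ with $2C_0(e^{C_1\lambda_0}-1)\le\frac14$. Since $\mathcal Z(0)=0$, continuity gives $C_0\mathcal Z(\lambda_0)\le\frac14$. As $l$ is arbitrary, $z_k\le\lambda_0^{-k}$ for all $k\geq1$.
\end{proof}

\subsection{End of the proof}
We use Aronszajn's theorem \cite{Aronszajn} in the following form. Let $\mathcal P$ be a scalar second-order elliptic operator with smooth real coefficients on a connected manifold. Suppose that a vector-valued function $U\in H^2_{loc}$ satisfies $|\mathcal PU|\le C|U|$ and vanishes on a nonempty open set. Then $U=0$.

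\begin{proof}[Proof of Theorem \ref{TR}]
\textbf{Step 1.} $\phi$ is static.

Fix $t_0$. By Proposition \ref{Pan}, the series
\[
\Phi(z)=\phi(t_0)+\sum_{k\ge1}\frac{z^k}{k!}\,\partial_t^k\phi(t_0)
\]
converges uniformly on $\Sigma$ for $z$ in a small complex disc. On a smaller disc, $|\operatorname{Im}\Phi|<\rho_0/2$. For real $z$ we have $\Phi(z)=\phi(t_0+z)$. By analytic continuation, $r\Phi$ satisfies \eqref{psi}, with $\partial_z$ in place of $\partial_t$, in the sense of distributions on $\Sigma$.

Differentiate this equation in $z$ and restrict to $z=is$, where $\partial_z^2=-\partial_s^2$. The locally bounded function $U(s,x,\omega)=r(\partial_z\Phi)(is,x,\omega)$ then solves the elliptic system
\[
(\partial_s^2+\partial_x^2+q\Delta_\omega)U=pU+fg^{(1)}(\Phi)U.
\]
The coefficients on the right are bounded by (V2), so $U\in H^2_{loc}$. Moreover $U=0$ for $x<0$. Hence $U=0$, and so $\phi_t(t_0)=0$.

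\textbf{Step 2.} A static solution vanishes.

This is a Pohozaev argument. We have $\phi\in H^2_{loc}$ and $(r^2\phi_x)_x+f\Delta_\omega\phi=fr^2\nabla V(\phi)$. Multiplying by $\beta\phi_x$, with $\beta\in C_c^\infty(\R)$, gives
\[
\int\Big(-\frac{r^4}2\Big(\frac\beta{r^2}\Big)'|\phi_x|^2+\frac{(f\beta)'}2|\nabla_\omega\phi|^2+(fr^2\beta)'\,V(\phi)\Big)=0.
\]
Take $\beta=r\zeta(x/L)$, where $\zeta\ge0$ is a cutoff equal to $1$ on $[-1,1]$. The terms containing $\zeta'$ are bounded by a constant times the energy in $\{|x|\ge L\}$, so they tend to $0$ as $L\to\infty$. The other terms are nonnegative, because $V\ge0$ and
\[
-r^4(1/r)'=fr^2>0,\qquad(fr)'>0,\qquad(fr^3)'>0.
\]
Hence $\phi$ is constant. Since $\vec\phi\in\cH$, we get $\phi=0$.

Thus $\mu$-almost every solution vanishes. This proves Theorem \ref{TR}, and with it Theorems \ref{T1} and \ref{T2}.
\end{proof}

\begin{remark}
We close with what is not proved here. The metric is fixed, so we say nothing about the coupled Einstein equations, and the argument gives no rate of decay. We also do not show that every large solution tends to zero locally as $t\to\infty$, rather than along a sequence. The method does not exclude a soliton that returns infinitely often after longer and longer excursions. To treat that case one would need versions of Propositions \ref{Pkin} and \ref{Phigh} with weights centered at several moving points.
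\end{remark}

\end{document}
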